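\documentclass{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\myem}[1]{\textbf{\textit{#1}}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}

\begin{document}

\title{Small partial Latin squares that embed only in infinite groups:\\
a proof without computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich and Wanless showed by computer that the least size of a partial Latin
square that embeds in an infinite group, but in no finite group, is 12, and
that exactly 50 species have this size. We prove by hand that the least size is
12, and we construct 50 species from six smaller configurations. We do not
reprove their result that there is no 51st species.
\end{abstract}

\maketitle

\section{Introduction and results}

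A \myem{partial Latin square} (PLS) is a finite set $P$ of triples $(r,c,s)$,
called \myem{cells}, no two of which agree in more than one coordinate. Its
\myem{size} is $|P|$. The rows $r$, columns $c$ and symbols $s$ that occur are
its three types of \myem{lines}, and the \myem{degree} of a line is the number
of cells containing it. An \myem{embedding} of $P$ in a group labels the lines
by group elements so that $rc=s$ for each cell, and distinct lines of the same
type have distinct labels. Two PLS belong to the same \myem{species} if they
differ by renaming lines and permuting the three types. Embeddability in a
given group depends only on the species \cite{CW}.

Hirsch and Jackson \cite{HJ} found a PLS of size 29 that embeds only in
infinite groups, and asked how small such a PLS can be. Dietrich and Wanless
\cite{DW} answered this by cataloguing more than $3\times10^8$ species and
testing over $2.7\times10^7$ of them with algorithms for finitely presented
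groups. We prove the following without machine computation.

\begin{theorem}\label{t:main}
At least $50$ species of PLS of size $12$ embed in an infinite group but in no
finite group. Every PLS of size at most $11$ that embeds in a group embeds in a
finite group.
\end{theorem}

This settles the question of Hirsch and Jackson, but it falls short of
\cite{DW} in one respect. \emph{We do not prove that there are at most $50$
species of size $12$.} That bound still rests on their enumeration. Their total
guided our search for examples, but no proof below uses their results.

The lower bound rests on two observations. If a small PLS has few lines, then
it has many short cycles, and these make its group residually finite. If it has
many lines, then most have degree 2, and its cells glue into surfaces attached
along at most three exceptional generators.

The group defined by a PLS, and its use together with residual finiteness, are
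taken from \cite{DW}. So is the idea of building examples on Baumslag's group
\cite{Bau69}. Related arguments that discard cells appear in \cite{WW}. The
group-theoretic tools are standard, and are credited where they occur.

\section{The presentation defined by a PLS}

Let $\Gamma(P)$ be generated by the lines of $P$, with one relation $rc=s$ for
each cell. A \myem{difference} is a word $\ell\ell'^{-1}$, where $\ell\ne\ell'$
are lines of the same type. A \myem{short word} is a difference or a word
$rcs^{-1}$, for any row, column and symbol. An element is \myem{detected} if it
survives in a finite quotient. We call $P$ \myem{good} if every short word that
is nontrivial in $\Gamma(P)$ is detected. We abbreviate ``residually finite''
to RF.

The substitution $r\mapsto frg^{-1}$, $c\mapsto gch^{-1}$, $s\mapsto fsh^{-1}$
preserves the relations and conjugates each short word. So we may
\myem{normalise} any two lines of different types to 1. The resulting group
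$\grp P$ satisfies $\Gamma(P)=\grp P*F_2$, and both residual finiteness and
goodness can be tested in $\grp P$.

Let $\B(P)$ be the bipartite graph on the rows and columns whose edges are the
cells, coloured by their symbols. A cycle with colours $s_1,\dots,s_{2k}$, read
from a row, gives the relator $s_1s_2^{-1}s_3\cdots s_{2k}^{-1}$. Eliminate the
rows and columns along a spanning forest. This shows that $\grp P$ is the free
product of a free group and the group $H(P)$ generated by the symbols, subject
to the cycle relators, with any one symbol normalised to 1. We call 4-cycles
\myem{squares} and 6-cycles \myem{hexagons}. A square with only two colours is
an \myem{intercalate}.

A \myem{core} is a PLS in which every line has degree at least 2. We shall
prove:
\begin{enumerate}
\item[(A)] $\grp P$ is RF for every core $P$ of size at most 9;
\item[(B)] every core of size 10 or 11 is good.
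\end{enumerate}

\begin{lemma}\label{l:core}
Statements {\rm(A)} and {\rm(B)} imply the second assertion of
Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
Suppose that $|P|\le11$ and $P$ embeds in a group. All differences are then
nontrivial in $\Gamma(P)$. It suffices to detect each one, since $P$ then
embeds in a finite product of finite groups.

Deleting a cell on a line of degree 1 changes $\Gamma(P)$ only by a free factor
that is a free group. Repeating this, we reach a core $P_0$, possibly empty. If
$|P_0|\le9$, then $\Gamma(P)$ is RF. If $P_0=P$, use (B). Otherwise $P$ is
$P_0$ with one extra cell, and $\Gamma(P_0)$ is a retract of $\Gamma(P)$. If
that cell has just one new line, each difference is conjugate to a short word
of $P_0$ or its inverse. If it has more, we detect a difference involving a new
line by sending two new lines to the generator of $\Z_2$ and all other lines to
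the identity.
\end{proof}

A \myem{twist} consists of three cells $(r,c,s')$, $(r,c',s)$, $(r',c,s)$ in
which $r,c,s$ have degree 2.

\begin{lemma}\label{l:twist}
If {\rm(A)} holds, then a core of size at most $11$ that contains a twist is
good.
\end{lemma}

\begin{proof}
Delete the twist to obtain $P'$. Then $\Gamma(P')$ is RF, as in the previous
proof, and $\Gamma(P)=\grp{\Gamma(P'),z\mid z^2=g}$, where $z=r'^{-1}r$ and
$g=r'^{-1}s'c'^{-1}$. A short word containing an odd number of the lines
$r,c,s$ is detected in $\Z_2$. One containing exactly two of them is conjugate
to a word in the lines of $P'$, by the relation of their common cell. Finally,
any finite quotient $K$ of $\Gamma(P')$ extends to a homomorphism
$\Gamma(P)\to K\wr\Z_2$. Embed $K$ diagonally, and send $z$ to $(g,1)$ times
the transposition.
\end{proof}

\section{Fifty examples of size 12}\label{s:examples}

Let $B=\grp{x,t\mid xt=tx^2}$, which is torsion-free. The \myem{height} of an
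element is its exponent sum in $t$. The next lemma is Baumslag's argument
\cite{Bau69}, whose arithmetic goes back to Higman \cite{Hig}.

\begin{lemma}\label{l:E}
Let $g,g'\in B$ have heights $0$ and $\pm1$, with $g\ne1$. The HNN extension
$E=\grp{B,z\mid zgz^{-1}=g'}$ has abelianisation $\Z$, in which $B$ vanishes.
Moreover, $g=1$ in every finite quotient of $E$.
\end{lemma}

\begin{proof}
The first claim is clear. In a finite quotient $x$ is conjugate to $x^2$, so
its order $n$ is odd. Hence $\grp x$ is normal in the image of $B$ and contains
$g$. Thus $g'^n=1$, and letting $g'$ act on $\grp x$ gives
$2^n\equiv1\pmod n$. If $n>1$ has least prime divisor $p$, then the order of 2
modulo $p$ divides $\gcd(n,p-1)=1$, which is impossible.
\end{proof}

Given labels in $B$, call a pair of lines of the same type \myem{level} if
their heights are equal, and \myem{steep} if they differ by 1. Both
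constructions make a level pair conjugate to a steep pair.

\medskip\noindent{\bf Construction I.} The base is the labelled PLS
\[
Q=\begin{array}{|c||c|c|c|c|}\hline
 &1&t&xt&x^2t\\\hline\hline
1& &a&b& \\\hline
x^{-1}& & &a&b\\\hline
t&a& & &c\\\hline
xt&b&c& & \\\hline
\end{array}
\qquad (a,b,c)=(t,\,xt,\,xt^2).
\]
Normalise the first row and column, and put $t=a$, $x=ba^{-1}$. Seven cells
then force the labels, and the eighth says $xt=tx^2$. So $\grp Q=B$.

Choose a level pair and a steep pair of different types, and match their
members in either of two ways. Up to cyclically permuting the types, these are
rows $r,r'$ matched with columns $k,k'$. Using new lines $f,z,e,e'$, add the
cells
\[(r,z,e),\quad(r',z,e'),\quad(f,k,e),\quad(f,k',e').\]
Eliminating $f,e,e'$ leaves the relation $r'^{-1}r=z\,k'^{-1}k\,z^{-1}$. The
rows, columns and symbols have $2,3,1$ level pairs and $4,3,2$ steep pairs. So
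there are $2(6\cdot9-8-9-2)=70$ choices.

\medskip\noindent{\bf Construction II.} Here the base has size 10 and its graph
$\B$ has two components. The five bases are in Table~\ref{tab}, where cycles
are given by their colours, read from a row. In each case, setting $a=1$ in the
cycle relators gives $H=B$, with the stated values of the symbols.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c}
components&$a,b,c,\dots$&choices&species\\\hline\hline
$dbadbc$ and $abac$&$1,\ x,\ x^{-1},\ t^{-1}$&8&8\\
$dabcab$ and $abcd$&$1,\ x,\ xt^{-1},\ t^{-1}$&6&3\\
$bcdaca$ and $abcd$&$1,\ xt^{-1},\ x,\ t$&4&2\\
$dababc$ and $abcd$&$1,\ x,\ xt,\ t$&2&1\\
$\left[\begin{smallmatrix}a&b&d\\b&c&e\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}a&c\\d&e\end{smallmatrix}\right]$
&$1,\ x,\ x^2,\ t,\ xt$&2&1\\
\end{tabular}
\caption{\label{tab}The bases for Construction II.}
\end{table}

Label each component in $B$. Choose rows $r,r'$ in one component and columns
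$k,k'$ in the other, one pair level and the other steep. Put a new symbol in
positions $(r,k)$ and $(r',k')$. The labels in the component of $k$ are
determined only up to multiplying its rows on the right by a free generator
$z^{-1}$, and its columns on the left by $z$. So the new cells impose
$r'^{-1}r=z\,k'k^{-1}z^{-1}$.

The choices are counted as follows. Consecutive edges $s_i,s_{i+1}$ of a cycle
join two rows if $i$ is odd, and two columns if $i$ is even. That pair has the
same height difference as $s_i,s_{i+1}$, up to sign. Each suitable combination
of pairs can be matched in two ways.

\begin{lemma}\label{l:fifty}
These constructions give at least $50$ species of size $12$ that embed in an
infinite group but in no finite group.
\end{lemma}

\begin{proof}
For each resulting PLS $P$, the group $\grp P$ is a group $E$ as in \lref{l:E}.
The level pair coincides in every finite quotient, so $P$ embeds in no finite
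group.

Lines with different exponent sums in $z$ are distinct in $E$. The remaining
pairs are distinct because $B$ embeds in $E$. This is clear in Construction I.
In Construction II the old symbols are distinct in $B$, and any two rows, or
two columns, of one component have a common neighbour. So $P$ embeds in $E$.

Partition the lines of each type according to their images in the
abelianisation, that is, by exponent sum in $z$. This partition is a species
invariant. In Construction I there are two singleton classes, and the larger
class of each type consists of the lines of $Q$. In Construction II the new
symbol is the only singleton class. Hence an equivalence between two examples
restricts to an equivalence between their bases. It preserves the type
``symbol'', since $Q$ has fewer symbols than rows or columns.

The bases in Table~\ref{tab} are inequivalent. The last has five symbols, and
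the first has a repeated colour in its square. In the other three, the two
colours occurring once in the hexagon lie at distance 3, 2 and 1. It remains to
bound the number of symmetries of each base.

The graph $\B(Q)$ is an 8-cycle with its two $c$-edges at distance 3. So $Q$
has at most two symmetries, and gives at least 35 species. A symmetry of one of
the first three bases in Table~\ref{tab} is determined by its action on the
hexagon, and it preserves the pair of colours occurring once there. For the
third base this allows two symmetries. For the second it allows four, but the
half-turn swaps $c,d$ and fixes $a,b$, which does not preserve the square. So
there are at most two. In the first base the colours are distinguished by how
often they occur in each component, so only the identity remains. The total is
at least $35+8+3+2+1+1=50$.
\end{proof}

\section{Group-theoretic methods}

We use normal forms in graphs of groups, and the following published results.
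``Closed'' subgroups are closed in the profinite topology.
\begin{enumerate}
\item[(F1)] The fundamental group of a finite graph of RF groups with finite
edge groups is RF \cite{Bau63,BT}.
\item[(F2)] Finitely generated metabelian groups are RF \cite{PH}. Finitely
generated subgroups are closed in virtually polycyclic groups \cite{Seg} and in
finitely generated virtually free groups \cite{MH}.
\item[(F3)] The group of a closed 2-orbifold with only cone points is finite or
virtually a surface group, hence RF. The cone points have their stated orders,
unless the orbifold is a sphere with just one cone point, or just two of
different orders \cite[\S2]{Sco}.
\item[(F4)] The mapping torus of an endomorphism of a finitely generated free
group is RF \cite{BS}.
\end{enumerate}

Call a group \myem{tame} if it is virtually polycyclic, or finitely generated
and metabelian. Every quotient of a tame group is RF. A relator on two
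generators is \myem{tame} if it defines a tame group. Write
$BS(m,n)=\grp{a,t\mid ta^mt^{-1}=a^n}$; then $BS(1,n)$ is tame. So are the two
\myem{Euclidean} groups $\Z^2$ and $\grp{x,y\mid yxy^{-1}=x^{-1}}$. Occurrences
of a generator include those of its inverse, and relators are considered up to
conjugation and inversion.

\begin{lemma}\label{l:glue}
\begin{enumerate}
\item[\rm(i)] If $K$ is RF and each $\grp{g_i}$ is closed in $K$, then
$\grp{K,z_1,\dots,z_k\mid z_i^{n_i}=g_i}$ is RF for all $n_i\ge1$.
\item[\rm(ii)] Let $K$ be Euclidean. If $K=\Z^2$, suppose that $g,g'$ are
primitive. Otherwise suppose that each has the form $x^{\pm1}$ or
$x^iy^{\pm1}$, or that $(g,g')=(x^{\pm1},y^{\pm2})$. Then
$\grp{K,z\mid zgz^{-1}=g'}$ is RF.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow \cite{Bau63,BT}. A given nontrivial reduced word stays nontrivial and
reduced when $K$ is replaced by a suitable finite quotient, and then (F1)
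applies. In (ii) the images of $g,g'$ must have equal orders. To achieve this,
factor out $N\Z^2$, $\grp{x^N,y^N}$ or $\grp{x^N,y^{2N}}$, respectively, with
$N$ even and sufficiently divisible.
\end{proof}

Now let $G$ have a finite presentation with relators $W_i^{n_i}$, in which
every generator other than $x$ occurs at most twice in all the \myem{roots}
$W_i$ together. Such a generator that occurs only once splits off, with its
relator, as a cyclic free factor. After removing these, regard $W_i^{n_i}$ as a
polygon with boundary $W_i$ and a cone point of order $n_i$ (none if $n_i=1$).
Glue the sides not labelled $x$ in pairs. We obtain compact 2-orbifolds, called
\myem{pieces}, in which each boundary curve reads some $x^k$. Cap the curves
with $k=0$ by discs. Identifying vertices contributes only a free group as a
free factor. So $G$ is a free product of cyclic groups, the groups of the
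closed pieces, and the group obtained by attaching the other pieces to the
circle $x$.

A piece is \myem{unbalanced} if it is an annulus without cone points whose
boundary curves read $x^k,x^l$ with $0<|k|<|l|$. Part (ii) below is a special
case of theorems of Wise \cite{Wis} and Shepherd and Woodhouse \cite{SW}, but
it has a short direct proof.

\begin{lemma}\label{l:circle}
Let $G$ be as above.
\begin{enumerate}
\item[\rm(i)] If $x$ has finite order, then $G$ is virtually a free product of
a free group and orientable surface groups. In particular, it is RF.
\item[\rm(ii)] If no piece is unbalanced, then $G$ is RF.
\item[\rm(iii)] If $x$ occurs at most three times in the roots, then $G$ is RF.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cap each boundary curve with a cone point whose order is the order of that
curve in $G$. This expresses $G$ as a graph of finite groups and closed
orbifold groups, with finite edge groups. By (F1) and (F3), $G$ is RF. It
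therefore has a torsion-free subgroup of finite index, and this is a free
product of free and surface groups. A further subgroup makes the surfaces
orientable.

(ii) We may assume that $x$ has infinite order, so no piece is a disc with at
most one cone point. Killing $x^N$, for $N$ a multiple of every $2k$, caps each
curve $x^k$ with a cone point of order $N/|k|$. Neither exception in (F3)
arises. So the quotient is a graph of groups with the same underlying graph, in
which $x$ has order $N$, and it is RF by (i). The pieces with boundary have
virtually free groups, in which the boundary subgroups are closed. Any finite
quotient of such a group factors through the capped piece when $N$ is
sufficiently divisible. Hence any nontrivial reduced word stays nontrivial and
reduced for suitable $N$.

(iii) An unbalanced piece would use all occurrences of $x$. Then $G$ would be a
free product of $BS(1,\pm2)$ with cyclic and closed orbifold groups.
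\end{proof}

\begin{lemma}\label{l:two}
\begin{enumerate}
\item[\rm(i)] If $N\unlhd G$ is cyclic and $G/N$ is as in the conclusion of
\lref{l:circle}(i), then $G$ is RF.
\item[\rm(ii)] Suppose that each relator of $G=\grp{a,t\mid\mathcal R}$ is of
one of the three kinds
\[a^k,\qquad ta^it^{-1}a^{\pm i},\qquad (ta^i)^ka^j\ \ (k\ge2),\]
and at most two are of the third kind. Then $G$ is RF.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Serre's argument \cite[I.2.6]{Ser}. Factoring out subgroups of $N$,
we may assume that $|N|=k$ is finite. Passing to a subgroup of finite index, we
may assume that $N$ is central and that $K=G/N$ is itself a free product of
free and orientable surface groups. The extension splits over the kernel of
$K\to H_1(K;\Z_k)$, because each surface is covered with degree divisible by
$k$. So $G$ is virtually a direct product of RF groups.

(ii) The powers $a^i$ from relators of the second kind, and $a^j$ from those of
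the third, generate a cyclic normal subgroup $N$. In $G/N$ the generator $t$
occurs at most twice in the roots, and only in relators that are proper powers.
If $a$ has finite order in $G/N$, apply \lref{l:circle}(i) and part (i).
Otherwise $N=1$ and no piece is unbalanced.
\end{proof}

\begin{lemma}\label{l:trefoil}
Let $G$ be a quotient of $\grp{u,x\mid u^2=x^3}$ by relators each of which
contains $u$ at most four times, or is the cube of a word containing $u$ at
most twice. Then $G$ is RF.
\end{lemma}

\begin{proof}
Factor out the central element $u^2$ to obtain $M=\Z_2*\Z_3$. If all the
relators vanish in $M$, use \lref{l:two}(i). Otherwise put $a=ux$ and
$b=ux^{-1}$, which generate $M$. Up to swapping $a$ and $b$, some relator
becomes one of
\[u,\quad x,\quad a^kb,\quad a^2b^2,\quad a^k\ (1\le k\le6),\quad
(ab)^k\ (k=2,3).\]
The first four make the quotient of $M$ cyclic or a quotient of a Euclidean
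group. The fifth gives the triangle group $(2,3,k)$. In the last case, $x$ and
$uxu$ generate a subgroup of index at most 2 that is a quotient of the triangle
group $(3,3,k)$. All these groups are virtually abelian, so $G$ is virtually
polycyclic.
\end{proof}

A cyclically reduced word in which each of $a,b$ occurs twice is, up to
symmetry, one of
\begin{equation}\label{e:quad}
(ab)^2,\qquad aba^{-1}b^{-1},\qquad a^2b^2,\qquad abab^{-1}.
\end{equation}
The last three define Euclidean groups in which $a,b$ satisfy the hypothesis of
\lref{l:glue}(ii). Part (i) of the next lemma is the well-known criterion from
Magnus rewriting; see Brown \cite{Bro}.

\begin{lemma}\label{l:one}
The group $G=\grp{a,t\mid W}$ is RF in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $W$ is a word in the elements $t_i=a^ita^{-i}$ in which the
largest or the smallest index occurs exactly once.
\item[\rm(ii)] $t$ occurs at most four times in $W$, and $a$ has infinite order
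in $G/G'$. In particular, this holds if $t$ occurs exactly three times.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Solving for the extreme $t_i$ presents $G$ as a mapping torus as in (F4).

(ii) Choose $h\colon G\to\mathbb Q$ with $h(a)=1$, say $h(t)=k/l$. Adjoining an
$l$th root $b$ of $a$ embeds $G$ in an amalgam. After replacing $t$ by
$tb^{-k}$ as a generator, the relator becomes a word $V$ of length at most 4 in
the $t_i=b^itb^{-i}$. Reduce $V$ cyclically. If at most one index occurs, the
group is a free product of cyclic groups. Otherwise (i) applies, unless $V$ is
a word as in \eqref{e:quad} in, say, $t_0$ and $t_m$.

If $V=(t_0t_m^{\pm1})^2$, apply \lref{l:circle}(ii) with $x=b$. In the other
cases $\grp{t_0,t_m,z\mid V,\ zt_0z^{-1}=t_m}$ is RF by \lref{l:glue}(ii). Its
subgroup $\grp z$ is a retract, hence closed, so \lref{l:glue}(i) lets us
adjoin $b$ with $b^m=z$.
\end{proof}

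The only groups that we shall meet without proving them RF are those of
\lref{l:twist} and of the next lemma. The finite quotients of $BS(m,n)$ are
well understood; see \cite{Mol}.

\begin{lemma}\label{l:BS}
Suppose that $\grp P=BS(m,n)*F$ with $F$ RF, and that each line is represented
by a word containing the stable letter $t$ at most once. Then $P$ is good.
\end{lemma}

\begin{proof}
If $mn=0$, then $\grp P$ is RF. Otherwise let $d=\gcd(m,n)$, and let $\bar B$
be the image of $BS(m,n)$ in $(\mathbb Q\rtimes\Z)\times(\Z_d*\Z)$, where $t$
acts on $\mathbb Q$ by $n/m$. This group is RF by (F1) and (F2).

An element of the kernel with at most three letters $t$ is conjugate to some
$ta^it^{-1}a^j$. The second factor gives $d\mid i$ and $d\mid j$, and the first
gives $in+jm=0$. Hence $m\mid i$, and the element is trivial. A short word has
at most three letters $t$. So if it is nontrivial, it survives in the RF group
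$\bar B*F$.
\end{proof}

\section{The candidates with few lines}

A \myem{pair word} is a word $ss'^{-1}$ in two distinct symbols. On three
symbols, a square or hexagon is either $v^2$ or $v^3$ for a pair word $v$, or
it is tame. Indeed, if a symbol occurs exactly once, the group is cyclic. The
only other patterns are $pqwpqw$ and $pqpwqw$, which define Euclidean groups.

\begin{lemma}\label{l:short}
Let $H$ be generated by at most four symbols, one normalised to $1$, subject to
$\sigma$ squares and $\eta$ hexagons. Then $H$ is RF if
\begin{enumerate}
\item[\rm(i)] there are at most three symbols; or
\item[\rm(ii)] all the squares are intercalates, and $2\sigma+6\eta\le10$; or
\item[\rm(iii)] some square is not an intercalate, and $\eta\le1$ or
$\sigma+\eta\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $H$ has two generators, we may assume that no relator is tame.

(i) With symbols $1,a,b$, the relators reduce to one power of each of
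$a,b,ab^{-1}$. Apply \lref{l:circle}(iii).

(ii) An intercalate has a root of length 2, so the roots have total length at
most 10. A symbol occurring at most once in the roots can be eliminated or
split off as a free factor, and then (i) applies. Otherwise normalise the most
frequent symbol. Of the rest, one occurs at most three times and the others
twice, so \lref{l:circle}(iii) applies.

(iii) We use the following observation twice:
\begin{equation}\label{e:dih}
\grp{u,a\mid u^2,(ua^l)^2}\text{ is tame for }l=\pm1,\pm2,
\end{equation}
since $\grp{a^l}$ is normal with quotient of order 2 or infinite dihedral.

\emph{Suppose that some square has exactly three colours.} Using it, we may
take the symbols to be $a^{-1},1,a,t$. Consider another relator. If $t$ occurs
once, it is tame. If $t$ occurs twice with opposite signs, it is
$ta^it^{-1}a^j$ with $|i|,|j|\in\{1,2\}$, which is tame unless $|i|=|j|$. If
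$t$ occurs three times, it is $ta^ita^jta^k$ with $i,j,k\in\{0,\pm1\}$. This
defines $BS(1,-2)$ if $i,j,k$ are distinct, and otherwise has the form
$(ta^i)^3a^l$. So every relator is of one of the kinds in \lref{l:two}(ii).

A square of the third kind is $(ta^i)^2a^j$ with $|i|\le1$ and $|j|\le2$, and
it is tame unless $j=0$. By \eqref{e:dih} we may assume that there is at most
one such square. Under either hypothesis, at most two relators are now of the
third kind, and \lref{l:two}(ii) applies.

\emph{Suppose that some square has four colours.} Using it, and normalising any
chosen symbol, we may take the symbols to be $1,a,ab,b$. Any three of the
symbols generate $H$ after normalisation, and the pair words are $a,b,ab$ and
$ab^{-1}$ up to conjugation and inversion. We sort the other relators by the
multiplicities of their symbols.
\begin{itemize}
\item A non-tame relator on at most three symbols is $v^2$ or $v^3$, for a pair
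word $v$.
\item For multiplicities $(1,1,1,1)$ or $(3,1,1,1)$, normalise the most
frequent symbol. Then $a,b$ each occur twice. By \eqref{e:quad}, a non-tame
relator is trivial or $v^2$.
\item For multiplicities $(2,2,1,1)$, normalise so that the repeated symbols
are $1$ and $x$. The other two are $t$ and a product of $t^{\pm1}$ and
$x^{\pm1}$. So $t$ occurs twice and $x$ three times. A non-tame relator is
therefore $x^3$, or $u^2x^{\pm3}$ with $u=tx^i$.
\end{itemize}
If $u^2x^{\pm3}$ occurs, then exactly two symbols contain $u$, once each, and
\lref{l:trefoil} applies. Otherwise all the nontrivial relators are $v^2$ or
$v^3$. Two different relators $v^2$ make $H$ tame by \eqref{e:dih}. So we may
assume that there are at most two relators, and \lref{l:circle}(iii) applies.
\end{proof}

\begin{lemma}\label{l:three}
If $P$ is a core of size at most $11$ with at most three symbols, then $\grp P$
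is RF.
\end{lemma}

\begin{proof}
By \lref{l:short}(i), we may assume that $\B(P)$ has a cycle $C$ of length 8 or
10 whose relator does not follow from shorter cycles. Then $C$ has no chord. If
$|C|=10$, then $\B(P)=C$. If $|C|=8$, no outside vertex has three neighbours on
$C$, so $\B(P)$ is $C$ with at most one added path, of length 2 or 3. Thus $H(P)$
has at most one relator besides $C$, and it is a square or hexagon.

Normalise the most frequent symbol of $C$, and name the others $a,t$, with $t$
the least frequent. If $t$ occurs three times, then $|C|=10$ and
\lref{l:one}(ii) applies. Otherwise $t$ occurs at most twice, and if it occurs
twice then $a$ occurs at most four times. So each of the two relators is tame
or of a kind in \lref{l:two}(ii).
\end{proof}

\begin{lemma}\label{l:four}
Let $P$ be a core with four columns and four symbols. If $P$ has four rows and
size $10$ or $11$, or five rows and size $11$, then $\grp P$ is RF.
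\end{lemma}

\begin{proof}
The graph $\B(P)$ is connected. Its cycle rank is 3, except that it is 4 for
four rows and size 11. We choose this many cycles as relators. Let $r_0$ be a
row of largest degree. If that degree is 4, squares through $r_0$ suffice.
Otherwise $r_0$ meets columns $c_1,c_2,c_3$ and misses a column $c$. Squares
through $r_0$ account for all cycles avoiding $c$. Among the rows that meet
$c$, declare two equivalent if they share another column, and take the
transitive closure. If there are $k$ classes, the remaining relators can be
taken to be squares and $k-1$ hexagons.

Suppose that there is at most one hexagon. Then \lref{l:short}(ii) or (iii)
applies, except possibly when there are four rows, of degrees $3,3,3,2$, and
$k=2$. In that case two rows meet the same three columns, since otherwise
$k=1$. They contain a square that is not an intercalate. Add it to the relators
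and use \lref{l:short}(iii).

Two hexagons are needed only if three rows of degree 2 join $c$ to $c_1$, $c_2$
and $c_3$, respectively. Then there is a fifth row, which forms a square with
one of the other rows. By \lref{l:short}(iii), we may assume that this square
is an intercalate. We may also assume that two hexagons are needed when columns
and symbols exchange roles. The fifth row supplies no new pair of symbols. So
the same three rows join the symbol $s$ missing from $r_0$ to the three symbols
of $r_0$.

Normalise $r_0=c=1$. Then $c_i$ and the symbol in position $(r_0,c_i)$ are the
same element $x_i$. The relations are
\[s=x_{\pi(i)}x_i^{\pm1}\quad(i=1,2,3),\qquad v^2=1,\]
where $\pi$ is a permutation and $v$ is some $x_i$ or $x_ix_j^{-1}$. The
exponent $-1$ occurs only for a row with $s$ in column $c$. So it occurs at
most once, and then $\pi(i)\ne i$. Up to renumbering there are three cases.
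\begin{itemize}
\item $s=x_1^2=x_2^2=x_3^2$. Then $s$ is central, and the quotient by $\grp s$
is a free product of finite groups. Use \lref{l:two}(i).
\item $s=x_2x_1^{\pm1}=x_1x_2=x_3^2$. Put $t=x_1$ and $a=x_3$. The relation is
$t^{-1}a^2t=a^2$ or $(t^{-1}a^2)^2=a^4$, respectively. The word $v$ contains $t$
at most once unless $v^{\pm1}=x_1x_2^{-1}$, in which case $v^2$ becomes
$t^4a^{-4}$ or $a^4$. Use \lref{l:two}(ii).
\item $s=x_2x_1^{\pm1}=x_3x_2=x_1x_3$. The group is generated by $x_2$ and $s$.
The exponent $-1$ gives $x_2sx_2^{-1}=s^2$, which is tame. The exponent $+1$
gives $u^2=s^3$ with $u=x_2^{-1}s^2$, and each $x_i$ contains $u$ once. Use
\lref{l:trefoil}.\qedhere
\end{itemize}
\end{proof}

\section{The outcome}

Let $P$ be a core of size $n\le11$. Permute the types so that there are at
least as many rows as columns, and at least as many columns as symbols. By
\lref{l:three} we may assume that each type has four or five lines. The
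possible degree sequences of one type are then as follows.
\[
\begin{array}{c|c|c|c}
n=8&n=9&n=10&n=11\\\hline
2222&3222&22222,\ 3322,\ 4222&32222,\ 3332,\ 4322,\ 5222
\end{array}
\]
By \lref{l:four}, we may assume that there are five rows if $n=10$, and five
rows and five columns if $n=11$. Normalise a column and a symbol of largest
degree. Now \lref{l:circle}(iii) shows that $\grp P$ is RF, unless the degrees
are
\begin{equation}\label{e:left}
(22222,3322,3322),\quad(32222,32222,4322)\quad\text{or}\quad
(32222,32222,3332).
\end{equation}
This proves (A). For (B), \lref{l:twist} lets us assume that $P$ has no twist.
The next lemma covers the first two cases of \eqref{e:left}.

\begin{lemma}\label{l:xy}
Let $P$ be a core of size at most $11$ with no twist. Normalise two lines of
degree at least $3$, or all three lines of a cell whose lines have degree at
least $3$, discarding that cell. Suppose that this leaves one more generator
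than relators, that two generators $x,y$ occur three times each, and that the
others occur twice. Then $P$ is good.
\end{lemma}

\begin{proof}
Whenever a generator other than $x,y$ occurs in two relators, eliminate it by
merging them, without cancellation. Each eliminated line is a diagonal of the
resulting polygon. It therefore equals a cyclic subword of a final relator, and
also the inverse of the complementary subword. Call the surviving generators
other than $x,y$ \emph{inner}. Each occurs twice in one relator. There is one
more relator than there are inner generators, so some relator $R$ has none.

A relator with no inner generator comes from a tree of cells, joined along
lines of degree 2. It is nonempty. Indeed, each leaf has two lines of degree at
least 3, at most one cell has two normalised lines, and no remaining cell has
three. If such a relator is not cyclically reduced, or is a power of one
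letter, then \lref{l:circle}(iii) applies after cancelling, deleting a trivial
generator, or taking a root. So assume that each is cyclically reduced and
contains both $x$ and $y$.

Suppose that there are two such relators. Up to symmetry, one of them says
$x=y^j$ with $j\in\{1,2\}$. Eliminate $x$. If $j=2$, the other relator becomes
an odd power of $y$, so $y$ has finite order. If $j=1$, at most two letters $y$
remain outside these relators, which is too few for an unbalanced piece. Either
way $\grp P$ is RF by \lref{l:circle}.

So we may assume that every relator except $R$ has one inner generator $z$, and
is $zUz^{-1}V$ or $zUzV$ for words $U,V$ in $x,y$. Let $R$ contain $i$ letters
$x$ and $j$ letters $y$, where $i\le j$.

\emph{Case $i\ge2$, $j=3$.} If $x$ occurs outside $R$, its relator says $x=1$
or $x=z^{\pm2}$. So $\grp P$ is a free product of cyclic groups and possibly a
two-generator one-relator group in which $y$ occurs three times. Use
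\lref{l:one}(ii).

\emph{Case $i=j=2$.} If $R=(xy^{\pm1})^2$, use \lref{l:circle}(iii). Otherwise
$R$ defines a Euclidean group $K$, by \eqref{e:quad}. If the remaining $x$ and
$y$ lie in a relator $zxz^{-1}y^{\pm1}$, use \lref{l:glue}(ii). If not, the
other relators only pass to a quotient of $K$, adjoin square roots, or add
cyclic free factors. Use \lref{l:glue}(i).

\emph{Case $i=1$.} We may write $x=y^j$ and eliminate $x$. By \lref{l:circle},
we may assume that $y$ has infinite order and that some relator is
$zy^kz^{-1}y^l$ with $0<|k|<|l|$. Before the elimination there were two letters
$x$ and $3-j$ letters $y$ outside $R$. Hence $j\le2$, and this relator uses all
but at most one of them. A leftover letter lies in a relator $z'Uz'V$, since
$y$ has infinite order.

If there is no leftover letter, or if it equals $y^{\pm1}$ in $\grp P$, then
$\grp P$ is a free product of cyclic groups and a group $BS(m,n)$ with stable
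letter $z$. Each line contains $z$ at most once, by the description of
diagonals, so \lref{l:BS} applies.

Otherwise $j=2$ and the leftover letter is $x$. We count cells. The tree giving
$R$ has two cells containing $y$. These share no other line, so the tree has at
least three cells. The cells giving a relator with one inner generator contain
a single cycle. Adjacent cells are merged with opposite orientations, so this
cycle is even for $zUz^{-1}V$ and odd for $z'Uz'V$. The even cycle has at least
four cells. The odd one has at least five, because there is no twist. Thus
$|P|\ge3+4+5=12$, a contradiction.
\end{proof}

\begin{lemma}\label{l:theta}
A core with degrees $(32222,32222,3332)$ and no twist is good.
\end{lemma}

\begin{proof}
Let $r_0,c_0$ be the row and column of degree 3. Let $z$ be the symbol of
degree 2, and let $p,q,w$ be the others. Suppose first that $\B(P)$ does not
consist of three paths from $r_0$ to $c_0$. Then it is either a square joined
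by a path to a square or hexagon, or the disjoint union of a square and three
such paths of lengths $1,3,3$. In both cases \lref{l:short} applies.

Otherwise the three paths have lengths $(1,3,7)$, $(1,5,5)$ or $(3,3,5)$.
Normalising $r_0=c_0=1$ gives
\[\grp P=\grp{p,q,w,z\mid W_1,W_2,W_3},\]
where $W_i=s_1s_2^{-1}s_3\cdots$ is the word along the $i$th path. Consecutive
letters of $W_i$ differ, and every row and column is a prefix of some $W_i$ or
the inverse of one. If $W_1$ is one of $p,q,w$, use \lref{l:xy}. So assume that
a path of length 1 has colour $z$.

\smallskip\noindent{\bf The symbol $z$ occurs twice in one path.} The lengths
are then $(3,3,5)$. Two letters $z$ at distance 2 would form a twist, so they
lie in $W_3$ at distance 3 or 4. No letter then occurs three times in $W_3$, so
the hexagon $W_1W_2^{-1}$ contains all of $p,q,w$. Hence
$K=\grp{p,q,w\mid W_1,W_2}$ is infinite cyclic, or else each letter occurs
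twice in the hexagon and $K$ is Euclidean.

At distance 4, the relator $W_3$ adjoins a square root to $K$, and
\lref{l:glue}(i) applies. At distance 3, we have $W_3=za^{-1}bz^{-1}c$ up to
reversal. If $K$ is cyclic, \lref{l:BS} applies with stable letter $z$.
Otherwise $\{a,b,c\}=\{p,q,w\}$, and up to renaming there are three
possibilities:
\[
\begin{array}{c|c|l}
W_1&W_2&K\\\hline
pq^{-1}w&wq^{-1}p&\Z^2\text{, with basis }p,w\text{ and }q=pw\\
pq^{-1}p&wq^{-1}w&yxy^{-1}=x^{-1},\quad(p,q,w)=(y,y^2,yx)\\
qp^{-1}w&pw^{-1}q&yxy^{-1}=x^{-1},\quad(p,q,w)=(yx,x,y)
\end{array}
\]
In each case $a^{-1}b$ and $c^{-1}$ satisfy the hypothesis of \lref{l:glue}(ii).

\smallskip\noindent{\bf The symbol $z$ occurs in two paths.} Eliminating $z$
leaves two relators $R,R'$, which together contain each of $p,q,w$ three times.
Choose $|R|\le4$. We argue according to the multiplicities of $p,q,w$ in $R$,
renaming these letters freely.

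If $R$ contains one generator once and omits another, eliminate the first and
apply \lref{l:one}(ii) to the omitted one.

For $(1,1,1)$, eliminate any generator. The other two then occur four times
each, and one of them has infinite order in the abelianisation. Use
\lref{l:one}(ii).

If $R$ involves only $p$, then $W_1=z$ and $W_2=pz^{-1}p$. The relators of
$H(P)$ are $(zp^{-1})^2$ and $W_3z^{-1}$, whose roots contain $p$ and $z$ twice
each. Normalise $q$ and use \lref{l:circle}(iii).

In the two remaining cases $|R|=4$ and $R'=W_3$ has length 5. Each $W_i$ has
total exponent sum 1, so
\begin{equation}\label{e:sum}
R\text{ has total exponent sum }0\text{ or }\pm2.
\end{equation}

For $(2,2,0)$, we have $W_3=wp^{-1}wq^{-1}w$. The exponent sums of $p$ and $q$
in $R$ are even, so by \eqref{e:sum} they are unequal or both zero. Hence $w$
has infinite order in the abelianisation. Eliminating $p$ with $W_3$ leaves $q$
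occurring four times, and \lref{l:one}(ii) applies.

For $(2,1,1)$, the relator $R$ says $w=p^iq^\epsilon p^j$, with $\epsilon=\pm1$
and $|i|+|j|\in\{0,2\}$. Eliminating $w$ leaves a relator $W$ containing $q$
four times. By \lref{l:one}(ii), we may assume that $q$ has exponent sum zero
in $W$. Up to reversal and swapping $q,w$, the word $W_3$ is one of
\[qp^{-1}wq^{-1}w,\qquad pq^{-1}wq^{-1}w,\qquad qw^{-1}pw^{-1}q,\qquad
qw^{-1}pq^{-1}w.\]
Exponent sum zero excludes the first, and forces $\epsilon=1$ for the second
and third. Note that $z$ and the lines on the first two paths are represented
by words containing at most one of the letters $q,w$, because $R$ contains only
two. So when applying \lref{l:BS} we need only check the prefixes of $W_3$.

For the second word put $u=q^{-1}w$. Then $p=u^{-2}$, and $R$ says
$q^{-1}u^{-2i}q=u^{2j+1}$. The proper prefixes are $p$, $pq^{-1}$, $pu$ and
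$puq^{-1}$, so \lref{l:BS} applies with stable letter $q$.

For the last two words put $p_k=q^kpq^{-k}$. If $\epsilon=1$, then $W$ is
\[p_1^{-j}p_0^{1-i-j}p_{-1}^{-i}\qquad\text{or}\qquad
p_1^{-j}p_0^{1-i}p_{-1}^{i}p_0^{j},\]
respectively. When $|i|=|j|=1$, use \lref{l:one}(i). When $ij=0$, the group is
some $BS(m,n)$ with stable letter $q$. In that case the first two or the last
two letters of $W_3$ multiply to a power of $p$. So the prefixes of lengths 2
and 3 are powers of $p$, those of lengths 1 and 4 contain $q$ once, and
\lref{l:BS} applies.

Finally, if $\epsilon=-1$, then $W=p_1^{-j}p_2^{1-i}p_1^ip_0^j$. By
\eqref{e:sum} we have $i+j\in\{0,2\}$. Hence $|j|=1$ or $|1-i|=1$, and
\lref{l:one}(i) applies.
\end{proof}

This disposes of all the cases in \eqref{e:left} and proves (B).
Theorem~\ref{t:main} now follows from Lemmas~\ref{l:core} and~\ref{l:fifty}.

We close with two remarks. First, the example displayed in \cite[\S3]{DW} comes
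from Construction~I, since deleting its second and third rows leaves a copy of
$Q$. Granted the count in \cite{DW}, Section~\ref{s:examples} lists all the
species of size 12. Second, our lemmas do not suffice to prove that count. At
size 12 there are cores with degrees $(33222,33222,33222)$, for which four
generators of degree 3 survive normalisation, and we have no comparable
analysis of these.

\end{document}
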